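\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pinf}{\boldsymbol{\infty}}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Homogeneity of the Basilica spectrum\\ and sharp asymptotics of the density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bedford, Dang, Grigorchuk and Lyubich showed that the density of states of the Basilica group is supported on a Cantor set of positive length. We prove that this set is homogeneous in the sense of Carleson, with a constant independent of the weights of the generators. We find the exact order of convergence of the eigenvalue counting measures, and a complete asymptotic expansion for the series of atoms. As consequences, we describe almost every real orbit of the renormalization map, and we show that an infinite Schreier graph has absolutely continuous spectrum if and only if it has more than one end.
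\end{abstract}

\tableofcontents

\section*{Introduction}

The Basilica group acts on finite and infinite binary words through the generators
\[
a(0w)=0\,b(w),\qquad a(1w)=1w,\qquad b(0w)=1\,a(w),\qquad b(1w)=0w .
\]
Let $\Gamma_n$ be its Schreier graph on the words of length $n$, and $\Gamma_\xi$ the graph on the orbit of an infinite word $\xi$. For a real weight $h\ne0$, the expression $a+a^{-1}+h(b+b^{-1})$ defines self-adjoint operators $H_n$ on $\ell^2(\Gamma_n)$ and $H_\xi$ on $\ell^2(\Gamma_\xi)$. Their norms are at most $R=2+2|h|$. The normalized eigenvalue counting measures $\omega_{h,n}$ of $H_n$ converge to the \emph{density of states} $\omega_h$, whose support we denote by $\Sigma_h$. Grigorchuk and \.Zuk \cite{GZ} related consecutive levels by the map
\[
F(x,y)=\left(-2+\frac{x(x-2)}{y^2},\ \frac{x-2}{y^2}\right).
\]

For $h=1$, Brzoska, George, Jarvis, Rogers and Teplyaev \cite{BGJRT} proved that $\Sigma_1$ is a Cantor set and that a generic $H_\xi$ has pure point spectrum. Ambrose, Dunham, Morris, Rogers and Teplyaev \cite{ADMRT} wrote $\omega_1$ as a sum of point masses and estimated the rate at which $\omega_{1,n}$ approaches it. A different, non-self-adjoint pencil is studied in \cite{LH}.

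The closest work is that of Bedford, Dang, Grigorchuk and Lyubich \cite{BDGL}. Let $\zeta_k$ be the counting measure on the energies $E$ for which the orbit of $(E,h)$ first meets the line $x=2$ at time $k$. They show that $\omega_h$ is the limit of
\[
\tilde\omega_{h,n}=\frac1{12}\sum_{k<n}2^{-k}\zeta_k .
\]
Their Main Theorem states that $\Sigma_h$ is a Cantor set of positive length. It also gives an error term $(\delta/2)^n(\nu+o(1))$, where $\nu$ is a nonzero positive measure and $\delta\approx1.80$ is the largest root of $t^3-t^2-2t+1$. The statement attributes this term to $\omega_{h,n}-\omega_h$, which cannot be taken literally because both measures have mass one. What is derived in \cite[\S9.4]{BDGL} concerns $\omega_h-\tilde\omega_{h,n}$. We treat both differences. Write $\lambda_1=\delta$, $\lambda_2\approx-1.25$ and $\lambda_3\approx0.45$ for the three roots.

\bigskip
\noindent$\bullet$ \textbf{Main Theorem.} There is an absolute constant $c>0$ such that the following hold for every $h\neq0$.
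\begin{enumerate}
\item[(i)] The Cantor set $\Sigma_h$ is homogeneous in the sense of Carleson:
\[
|\Sigma_h\cap[E-r,E+r]|\ge cr\qquad\text{for all }E\in\Sigma_h,\ 0<r\le 2R .
\]
In particular, $4c(1+|h|)\le|\Sigma_h|\le4(1+|h|)$.
\item[(ii)] For each integer $s\ge1$ and all large $n$, with constants depending on $s$ and $h$,
\[
\sup\big\{|\langle\omega_{h,n}-\omega_h,\psi\rangle| : \psi\in C^s(\R),\ |\psi^{(s)}|\le1\big\}\asymp 2^{-n(s+1)/2}.
\]
\item[(iii)] There are a nonzero positive measure $\nu_1$ and nonzero distributions $\nu_2,\nu_3$, given by \eqref{eq_nu}, such that for every smooth $\psi$ and every $\epsilon>0$,
\[
\langle\omega_h-\tilde\omega_{h,n},\psi\rangle=\sum_{i=1}^3\Big(\frac{\lambda_i}2\Big)^n\langle\nu_i,\psi\rangle+O(\epsilon^n).
\]
\end{enumerate}

Assertion (i) is optimal up to the value of $c$. By (ii), the counting measures converge faster than any exponential on smooth functions. For these measures, $(\delta/2)^n$ is the order of the total variation distance (Proposition \ref{prop_dos}).

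In \cite{BDGL}, two attractors of $F$ are shown to have basins of positive area: the point $\pinf$ and the Chebyshev cycle $I_0\cup I_\infty$ (see \S\ref{sec_not}). The proof of (i) shows that together they capture almost every orbit.

\medskip
\noindent$\bullet$ \textbf{Theorem A.} Let $h\ne0$. If $E\notin\Sigma_h$, the orbit of $(E,h)$ converges to $\pinf$. For Lebesgue almost every $E\in\Sigma_h$, it converges to $I_0\cup I_\infty$ and equidistributes toward the average of the arcsine laws on these two intervals. In particular, the union of the two basins has full area in $\R^2$.

\medskip
The density of states is atomic, but the length of $\Sigma_h$ is reflected in the spectral type of individual graphs.

\medskip
\noindent$\bullet$ \textbf{Theorem B.} Let $h\ne0$. The absolutely continuous spectrum of $H_\xi$ is empty if $\Gamma_\xi$ has one end, and is all of $\Sigma_h$ otherwise. On the four-ended graph there is no singular continuous spectrum, and the spectral measure at $0^\infty$ is equivalent to Lebesgue measure on $\Sigma_h$.

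\medskip
Our main tool is a lift of $F$ for which a whole square of linear combinations of the coordinates consists of Herglotz functions of the energy. This controls distortion on any interval free of earlier atoms, however many iterates have been taken. Near an atom, at most three more iterates then bring the curve into a fixed sector at the point of indeterminacy, from which it unfolds along $I_0$. The remaining step, an exclusion of resonances near $I_0$, is a variant of \cite[\S5.2]{BDGL}. The passage from homogeneity to absolute continuity uses a theorem of Poltoratski and Remling \cite{PR}. This route is familiar for limit-periodic Schr\"odinger operators; see \cite{FL,DF}.

The constant $c$ comes from a compactness argument and is not explicit. We do not decide whether two-ended graphs can have singular continuous spectrum.

\bigskip
\noindent\textbf{Structure of the paper}: After the notations of \S\ref{sec_not}, we construct the lift in \S\ref{sec_gen}. Curves near the Chebyshev interval are studied in \S\ref{sec_cheb}. Assertion (i) and Theorem A are proved in \S\ref{sec_hom}, assertions (ii) and (iii) in \S\ref{sec_dos}, and Theorem B in \S\ref{sec_graphs}.

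\section{Notations}\label{sec_not}

\begin{enumerate}
\item[$\bullet$] $|S|$ is the Lebesgue measure of $S\subset\R$. The positive constants $c,C$ may change from line to line.
\item[$\bullet$] $\pinf=[1:0:0]$, $I_0=\{[x:0:1]:-2\le x\le2\}$ and $I_\infty=\{[x:1:0]:-2\le x\le2\}$. The \emph{arcsine law} is the distribution of $x=2\cos\theta$ for uniform $\theta$.
\item[$\bullet$] $G=F^2$. In terms of $u=y^2/(x-2)$,
\begin{equation}\label{eq_G}
F(x,y)=[x-2u:1:u],\qquad G(x,y)=\big(x^2-2-6xu+8u^2,\ u(x-4u)\big).
\end{equation}
\item[$\bullet$] For a rational function $f$, the signed measure $\divi f$ counts its zeros minus its poles in $\C$.
\item[$\bullet$] A \emph{Herglotz function} is a holomorphic self-map of the upper half-plane.
\item[$\bullet$] $f\sim g$ means $f/g\to1$. The unit vector at a vertex $w$ is $\be_w$.
\end{enumerate}

\section{General properties of the renormalization}\label{sec_gen}

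\subsection{A lift by Herglotz functions}

Define real rational functions of $z$ by $X_0=z$, $t_0=h$, $t_1=1$ and
\[
D_n=X_n-2t_{n+1},\qquad t_{n+2}=\frac{t_n^2}{D_n},\qquad X_{n+1}=X_n-2t_{n+2}.
\]
By induction, as $z\to\infty$,
\begin{equation}\label{eq_infty}
X_n=z+O(1),\qquad t_n=O(z^{1-N_n}),\qquad\text{where }N_n=2^{\lfloor n/2\rfloor}.
\end{equation}
Substitution shows that $(x_n,y_n)=(X_n/t_{n+1},\,t_n/t_{n+1})$ equals $F^n(z,h)$. With $u_n=y_n^2/(x_n-2)=t_{n+2}/t_{n+1}$, we have
\begin{equation}\label{eq_D}
D_n=t_{n+1}(x_n-2),\qquad D_{n+1}=t_{n+1}(x_n-4u_n),\qquad t_{n+3}=\frac{t_{n+1}}{x_n-4u_n}.
\end{equation}
Let $Z_n$ be the zero set of $D_n$. Put $Z_{<n}=\bigcup_{k<n}Z_k$ and $Z=\bigcup_kZ_k$. Another induction gives:
\begin{equation}\label{eq_regular}
\text{on }\C\setminus Z_{<n},\quad X_n,\ t_n,\ t_{n+1}\text{ are holomorphic and }t_nt_{n+1}\ne0 .
\end{equation}

For $|\alpha|=|\beta|=1$, define unitary matrices by $a_0=\alpha$, $b_0=\beta$ and
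\[
a_{n+1}=\begin{pmatrix}b_n&0\\0&1\end{pmatrix},\qquad b_{n+1}=\begin{pmatrix}0&1\\a_n&0\end{pmatrix}.
\]
Set $H_n^{\alpha,\beta}=a_n+a_n^*+h(b_n+b_n^*)$, so that $H_n=H_n^{1,1}$. Also set
\[
f_n^{p,q}=X_n-2p\,t_n-2q\,t_{n+1},\qquad f_n=f_n^{1,1},
\]
and note that $D_n=f_n^{0,1}$. The next lemma is the Schur complement computation of \cite{GZ}, with the two phases retained.

\begin{lem}\label{lem_schur}
With $p=\re\beta$ and $q=\re\alpha$, one has
\begin{equation}\label{eq_det}
\det(z-H_n^{\alpha,\beta})=f_n^{p,q}\prod_{k<n}D_k^{2^{n-1-k}},\qquad
\big\langle(z-H_n^{\alpha,\beta})^{-1}\be_{0^n},\be_{0^n}\big\rangle=\frac1{f_n^{p,q}}.
\end{equation}
Hence, for all $p,q\in[-1,1]$, the function $f_n^{p,q}$ is Herglotz, of the form
\begin{equation}\label{eq_herglotz}
z-z_0-\sum_{E\in Z_{<n}}\frac{m_E}{z-E},\qquad z_0\in[-R,R],\quad m_E\ge0,\quad\sum m_E\le R^2 .
\end{equation}
Its zeros and finite poles are simple and lie in $[-R,R]$.
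\end{lem}

\begin{proof}
Write $M_n(X,t,\tau)=X-t(b_n+b_n^*)-\tau(a_n+a_n^*)$. Then
\[
M_{n+1}(X,t,\tau)=\begin{pmatrix}X-\tau(b_n+b_n^*)&-t(1+a_n^*)\\-t(1+a_n)&X-2\tau\end{pmatrix}.
\]
Eliminating the second block leaves $M_n(X-2\tau',\tau,\tau')$, where $\tau'=t^2/(X-2\tau)$. Doing this $n$ times to $M_n(z,h,1)$ gives \eqref{eq_det}.

Now split $H_n^{\alpha,\beta}$ along $\be_{0^n}$ into a diagonal entry $z_0$, a column $v$ and a Hermitian block $H'$. Then $f_n^{p,q}=z-z_0-\langle(z-H')^{-1}v,v\rangle$ with $\|v\|\le R$. Together with \eqref{eq_regular}, this gives the remaining assertions.
\end{proof}

\subsection{The atoms and the gaps}

For $h=1$, the following factorization goes back to \cite{BGJRT}. We use the convention $\zeta_n=0$ and $D_n=1$ for $n<0$.

\begin{lem}\label{lem_local}
The sets $Z_k$ are disjoint, $\zeta_k$ is the counting measure on $Z_k$, and
\begin{equation}\label{eq_div}
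\divi D_n=\zeta_n-\zeta_{n-1}-\sum_{j\ge1}\zeta_{n-2j}.
\end{equation}
If $E\in Z_k$, then $x_m(E)\in\{-2,2,\infty\}$ for all $m>k$. Moreover, there is a real $c_E\ne0$ such that
\begin{equation}\label{eq_tangent}
2-x_{k+3}\sim c_E(z-E),\qquad y_{k+3}=O\big((z-E)^2\big)\qquad\text{as }z\to E .
\end{equation}
\end{lem}

\begin{proof}
Let $k$ be the least index with $D_k(E)=0$. All orders below are taken at $E$. By \eqref{eq_regular}, we have $x_k(E)=2$, the function $t_{k+2}$ has a simple pole, and $y_{k+1}$ has a simple zero. Thus $x_{k+1}+2=x_ky_{k+1}\sim2y_{k+1}$, and $u_{k+1}$ has a double zero. Formula \eqref{eq_G} gives $2-x_{k+3}\sim8y_{k+1}$ and \eqref{eq_tangent}. By \eqref{eq_D}, each of $D_{k+1}$, $D_{k+2}$ and $t_{k+4}$ has a simple pole.

Suppose, as is the case for $m=k+3$, that $t_{m+1}$ has a simple pole, $x_m-2$ has a simple zero, and $y_m$ vanishes to order at least two. Then $u_m$ vanishes to order at least three. By \eqref{eq_D}, $D_m(E)$ is finite and nonzero, while $D_{m+1}$ and $t_{m+3}$ have simple poles. By \eqref{eq_G}, the hypothesis then holds for $m+2$.

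Thus $E$ is a zero of no later $D_n$, and is a pole exactly when $n-k\in\{1,2,4,6,\dots\}$. Finally, $x_{m+1}=x_m/u_m-2$ has a pole for $m=k+1,k+3,\dots$
\end{proof}

From \eqref{eq_div} we get
\begin{equation}\label{eq_cubic}
\divi(D_n/D_{n-2})=\zeta_n-\zeta_{n-1}-2\zeta_{n-2}+\zeta_{n-3}.
\end{equation}
Since $\divi D_n$ has total mass one for $n\ge0$, it follows that $\sum_n\#Z_n\,w^n=(1+w)/(1-w-2w^2+w^3)$. In particular $\#Z_n\asymp\delta^n$. We can now recover the facts from \cite{BDGL} that we need.

\begin{prop}\label{prop_dos}
One has
\begin{equation}\label{eq_series}
\omega_h=\sum_{k\ge0}2^{-k-1}\divi D_k=\frac1{12}\sum_{k\ge0}2^{-k}\zeta_k,
\end{equation}
and the total variation of $\omega_{h,n}-\omega_h$ is comparable to $(\delta/2)^n$. The set $\Sigma_h=\overline Z$ has empty interior. On $\C\setminus\Sigma_h$, $t_n\to0$ and $X_n$ converges to a holomorphic function $X_\infty$ without zeros. In particular, $F^n(z,h)\to\pinf$ there.
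\end{prop}

\begin{proof}
By \eqref{eq_det},
\begin{equation}\label{eq_finite}
\omega_{h,n}=2^{-n}\divi f_n+\sum_{k<n}2^{-k-1}\divi D_k .
\end{equation}
By \eqref{eq_herglotz}, $\divi f_k$ and $\divi D_k$ have total variation $O(\delta^k)$. This gives the first series and the upper bound. The second series follows from \eqref{eq_div}, since $\frac12(1-\frac12-\frac13)=\frac1{12}$. On $Z_n$ we have $f_n=-2t_n\ne0$, so $\omega_{h,n}(Z_n)=0$. This gives the lower bound.

The real region $\{|x|>2+2|y|,\ y\ne0\}$ is forward invariant. Indeed, $(x',y')=F(x,y)$ satisfies $y^2(x'-2-2|y'|)=(|x|-2)|x-2|-4y^2>0$ there. By \eqref{eq_tangent}, the energies on one side of any $E\in Z$, and close to it, have orbits entering this region. Hence every point of $Z$ is an endpoint of a gap, and $\overline Z$ has empty interior.

By \eqref{eq_herglotz}, the functions $X_n-z$ and $t_n=(f_n^{-1,0}-f_n^{1,0})/4$ are locally uniformly bounded on the connected set $\widehat\C\setminus\Sigma_h$. By \eqref{eq_infty}, each of their Taylor coefficients at infinity is eventually constant, and is eventually zero for $t_n$. Montel's theorem gives locally uniform convergence. Since $X_\infty=\lim D_n$, Hurwitz's theorem shows that $X_\infty$ has no zeros.
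\end{proof}

\section{The Chebyshev attractor}\label{sec_cheb}

\begin{defi}
Let $\cB$ be the set of points of $\R^2$ whose $G$-orbit $(x^{(k)},y^{(k)})$ is defined for all $k$ and has two properties. First, $x^{(k)}$ equidistributes toward the arcsine law. Second, for some $c>0$ and all large $k$,
\begin{equation}\label{eq_B}
c\,4^{-k}\le|x^{(k)}|\le2-c\,4^{-k},\qquad|y^{(k)}|\le\exp\big(-c(3/2)^k\big).
\end{equation}
For $\iota\in\{0,1\}$, put $\cA_h^\iota=\{E\in\R\setminus Z:F^\iota(E,h)\in\cB\}$, and let $\cA_h=\cA_h^0\cup\cA_h^1$.
\end{defi}

These are Borel sets. Since $G^{-1}(\cB)\subset\cB$, any $E\notin Z$ with $F^m(E,h)\in\cB$ belongs to $\cA_h^{m\bmod2}$. Along an orbit satisfying \eqref{eq_B} we have $u\to0$. By \eqref{eq_G}, the $F$-orbit of $(E,h)$ therefore converges to $I_0\cup I_\infty$ when $E\in\cA_h$, and it equidistributes as in Theorem A. Proposition \ref{prop_dos} then gives $\cA_h\subset\Sigma_h$.

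\subsection{Curves close to the Chebyshev interval}

\begin{lem}\label{lem_trap}
There are absolute constants $C,d_*>0$ with the following property. Let $J\subset(0,\pi)$ be a compact interval with $|J|>0$, and let $0<d\le d_*$. Let $\gamma(\theta)=(2\cos\theta,v(\theta))$, where $v\in C^1(J)$ is real, $|v|\le d^8$ and $|v'|\le1$.
\begin{enumerate}
\item[(i)] One has $\gamma(\theta)\in\cB$ outside a set of measure at most $Cd$.
\item[(ii)] For all large $k$, there are at most $C2^k$ disjoint intervals in $J$, of total length at least $|J|/C-Cd$, on which $(x,y)=G^k\gamma$ satisfies $\frac12<x<\frac32$ and $|y|,|u|<\frac1{10}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x=2\cos\theta$, and suppose that $|\sin2\theta|\ge d$ and $|y|\le d^8$. Then
\begin{equation}\label{eq_nonres}
|x|\ge d,\qquad2-|x|\ge\sin^2\theta\ge d^2/4 .
\end{equation}
Thus $|u|\le4y^2/d^2\le4d^{14}$, and $|\nabla u|\le Cd^6$ in the variables $(\theta,y)$. By the inverse function theorem, the equation
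\[
2\cos(2\theta+S)=2\cos2\theta-6xu+8u^2
\]
has a smooth solution with $|S|\le Cd^{13}$ and $|\nabla S|\le Cd^5$. So $G$ lifts to $(\theta,y)\mapsto(2\theta+S,Y)$, where $Y=u(x-4u)$.

Fix a smooth $\chi\colon\R\to[0,1]$ which is $0$ on $[-1,1]$ and $1$ outside $(-2,2)$. Multiply $S$ and $Y$ by $\chi(d^{-1}\sin2\theta)$, and extend by zero. This gives smooth functions $S_d,Y_d$ on $\R\times[-d^8,d^8]$. If $d_*$ is small, their first partial derivatives are bounded by $d$, and
\[
|S_d|\le d,\qquad|Y_d|\le|y|^{3/2}\le(d/2)^8 .
\]
Put $d_k=2^{-k}d$. Define functions on all of $J$ by $\theta_0=\theta$, $v_0=v$ and
\[
\theta_{k+1}=2\theta_k+S_{d_k}(\theta_k,v_k),\qquad v_{k+1}=Y_{d_k}(\theta_k,v_k).
\]
By induction, $|v_k|\le d_k^8$, $|v_k'|\le\theta_k'$ and $|\theta_{k+1}'/\theta_k'-2|\le2d_k$. Hence
\begin{equation}\label{eq_expand}
2^{k-1}\le\theta_k'\le2^{k+1},\qquad|v_k|\le d^{8(3/2)^k}.
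\end{equation}
It follows that $B_k=\{\theta\in J:|\sin2\theta_k|<2d_k\}$ consists of at most $C2^k$ intervals, of total length at most $Cd_k$. Outside $B_0\cup\dots\cup B_{k-1}$ the cutoffs equal one, so $G^k\gamma=(2\cos\theta_k,v_k)$ there.

The limit $\Theta=\lim2^{-k}\theta_k$ is bi-Lipschitz, and $|\theta_k-2^k\Theta|\le d_k$. By Borel's theorem on normal numbers, $\theta_k$ is equidistributed modulo $2\pi$ for almost every $\theta$. With \eqref{eq_nonres} and \eqref{eq_expand}, this shows that $\gamma(\theta)\in\cB$ for almost every $\theta\notin\bigcup_kB_k$. This proves (i).

For large $k$, \eqref{eq_expand} shows that $\{\frac12<2\cos\theta_k<\frac32\}$ has at most $C2^k$ components and measure at least $|J|/C$. Removing $B_0\cup\dots\cup B_k$ from this set proves (ii).
\end{proof}

\subsection{Curves close to the point of indeterminacy}

Let $\Delta=\{w\in\C:|w-1|<1/2\}$. Consider a sequence of holomorphic maps $\gamma_j=(\mathsf x_j,\mathsf y_j)\colon\Delta\to\C^2$ which are real on $\Delta\cap\R$. We call it \emph{admissible} if there are $p\in\{-1,1,2\}$ and positive numbers $\tau_j\to0$ such that, uniformly on $\Delta$,
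\[
2-\mathsf x_j(w)\sim\tau_jw^p,\qquad\text{and}\qquad|\mathsf y_j|\le\tfrac15|2-\mathsf x_j|\quad\text{for large }j.
\]

\begin{lem}\label{lem_unfold}
Let $(\gamma_j)$ be admissible. Along a subsequence, there are integers $m_j$, a fixed compact interval $J\subset(0,\pi)$ with $|J|>0$, and smooth maps $w_j\colon J\to\Delta\cap\R$ with $\inf_{j,\theta}|w_j'(\theta)|>0$, such that
\[
G^{m_j}\gamma_j(w_j(\theta))=(2\cos\theta,v_j(\theta)),\qquad v_j\to0\text{ in }C^1(J).
\]
In particular, $\limsup_j|\{w\in\Delta\cap\R:\gamma_j(w)\in\cB\}|>0$.
\end{lem}

\begin{proof}
As in \cite[\S2]{BDGL}, use the coordinates $e=2-x$ and $\eta=y/(x-2)$ on the blow-up of $(2,0)$. Then $u=-e\eta^2$, and $G$ becomes
\[
(e,\eta)\mapsto\Big(\Lambda e,\ \frac{\eta^2(2-e+4e\eta^2)}{\Lambda}\Big),\qquad\Lambda=4-e-6(2-e)\eta^2-8e\eta^4 .
\]
For complex $|e|\le1/10$ and $|\eta|\le1/5$, we have $|\Lambda-4|\le|e|+13|\eta|^2$, and the second component has modulus at most $|\eta|^2$.

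Let $(e^{(k)},\eta^{(k)})$ be the coordinates of $G^k\gamma_j$. Choose $m_j\to\infty$ such that $1/400<4^{m_j}\sup_\Delta|e^{(0)}|\le1/100$. We claim that for $k\le m_j$,
\[
|\eta^{(k)}|\le5^{-2^k},\qquad\Big|\frac{e^{(k)}}{4^ke^{(0)}}-1\Big|\le\frac16 .
\]
Indeed, if this holds before time $k$, then the sum of $|\Lambda/4-1|$ over those times is at most $\frac14(0.004+\frac{13}{24})<0.14$. The claim follows because $\exp(0.14)<7/6$.

By Montel's theorem, a subsequence of $G^{m_j}\gamma_j$ converges locally uniformly to $(2-e_*,0)$. The limit satisfies $|e_*|<1/10$ and $|e_*(w)/(cw^p)-1|\le1/6$ for some $c>0$. So $e_*$ is positive on $\Delta\cap\R$. Also $e_*(5/4)\ne e_*(3/4)$, because $5/3>7/5$.

Choose a real interval on which $e_*'\ne0$. On a smaller interval we may use $\theta=\arccos(x/2)$ as a parameter for $G^{m_j}\gamma_j$, for all large $j$. This gives $J$ and $w_j$. The last assertion follows from Lemma \ref{lem_trap}(i), with $d$ small compared to $|J|$.
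\end{proof}

\section{Homogeneity of the spectrum}\label{sec_hom}

\subsection{A uniform estimate near each atom}

For $E\in Z_n$ with $n\ge1$, put $\rho(E)=\dist(E,Z_{<n})$. For the single point of $Z_0=\{2\}$, put $\rho(2)=2R$.

\begin{prop}\label{prop_key}
There is an absolute constant $c_0>0$ such that
\[
|\cA_h\cap[E-r,E+r]|\ge c_0r\qquad\text{for all }h\ne0,\ E\in Z,\ 0<r\le\rho(E).
\]
\end{prop}

\begin{proof}
Suppose not. Then there are $h_j$, $n_j$, $E_j\in Z_{n_j}$ and $r_j\le\rho(E_j)$ for which the left side equals $\epsilon_jr_j$, with $\epsilon_j\to0$. We omit the index $j$ and set
\[
(D,P,Q)(s)=\frac{(D_n,t_n,t_{n+1})(E+rs)}{rD_n'(E)},\qquad P_0=P(0),\quad Q_0=Q(0),\quad\kappa=\frac{Q_0}{P_0^2}.
\]
By \eqref{eq_regular}, these functions are holomorphic in the unit disc, and $P,Q$ have no zeros there. We have $D(0)=0$ and $D'(0)=1$. By Lemma \ref{lem_schur}, the functions $D$, $D\pm2P$ and $D+4Q$ are Herglotz.

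\smallskip
\emph{Step 1: distortion.} Each of these four functions $f$ has a derivative of the form $m+\sum_im_i(s-s_i)^{-2}$, with $m,m_i\ge0$ and real $s_i$ satisfying $|s_i|\ge1$. For $|s|\le1/2$, it follows that
\[
|f'(s)|\le4f'(0),\qquad\text{and}\qquad f'(s)\ge\tfrac49f'(0)\quad\text{if $s$ is real}.
\]
The derivatives of $D\pm2P$ at $0$ add up to $2$. Hence $|D'|\le4$ and $|P'|\le2$ for $|s|\le1/2$.

Put $K=(D+4Q)'(0)$. On $[-\frac12,\frac12]$ we have $4Q'\ge\frac49K-4$, and $Q$ does not vanish. This forces $\frac49K-4\le8|Q_0|$. Therefore $|Q'|\le K+1\le10+18|Q_0|$ for $|s|\le1/2$.

\smallskip
\emph{Step 2: choice of a scale.} Pass to a subsequence along which $|P_0|$, $|Q_0|$ and $|\kappa|$ converge in $[0,\infty]$. Call $P$ \emph{small} if $P_0\to0$, and likewise for $Q$. A small function is zero-free and, by Step 1, uniformly bounded on $|s|<1/2$. By the theorems of Montel and Hurwitz, it tends to zero uniformly on $|s|\le1/4$.

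The two functions cannot both be small. If $n=0$, then $|P_0|+|Q_0|=(|h|+1)/r\ge1/4$. If $n\ge1$, then $D+4Q-2P$ is the rescaling of $D_{n-1}$, so it has no zero in $(-1,1)$, whereas $D(-\frac14)\le-\frac19$ and $D(\frac14)\ge\frac19$.

Choose positive numbers $\sigma=\sigma_j\to0$ so slowly that three conditions hold: $\epsilon_j/\sigma\to0$; a small function is $o(\sigma)$ uniformly on $|s|\le1/4$; and $|\kappa|\sigma\to\infty$ if $|\kappa|\to\infty$. From now on, all estimates are uniform on $\sigma/2<|s|<2\sigma$. By Step 1, $D\sim s$. If $P$ is not small, then $P\sim P_0$ and $D/P\to0$. The same holds for $Q$.

\smallskip
\emph{Step 3: at most three more iterates.} We evaluate $x_m,y_m,u_m$ at $E+rs$.

$\bullet$ Case A: $P$ is small. Then $Q$ is not, and
\[
2-x_n=-\frac DQ\sim-\frac s{Q_0}\to0,\qquad\frac{y_n}{x_n-2}=\frac PD\to0 .
\]
Put $m=n$.

$\bullet$ Case B: $P$ is not small and $\kappa$ is bounded. We have
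\[
y_{n+1}=\frac{QD}{P^2},\qquad x_{n+1}+2=\frac{(D+2Q)D}{P^2}\sim
\begin{cases}s^2/P_0^2&\text{if $Q$ is small},\\2\kappa s&\text{otherwise}.\end{cases}
\]
In both situations $x_{n+1}+2\to0$ and $y_{n+1}=O(x_{n+1}+2)$. Hence $u_{n+1}=o(x_{n+1}+2)$, and \eqref{eq_G} gives
\[
2-x_{n+3}\sim4(x_{n+1}+2),\qquad y_{n+3}=o(2-x_{n+3}).
\]
Put $m=n+3$.

$\bullet$ Case C: $P$ is not small and $|\kappa|\to\infty$. Then $Q$ is not small either, and
\[
u_n=\frac{P^2}{QD}\sim\frac1{\kappa s}\to0,\qquad\frac{x_n-2}{u_n}=\frac{D^2}{P^2}\to0 .
\]
Now \eqref{eq_G} gives
\[
2-x_{n+2}\sim\frac{12}{\kappa s},\qquad\frac{y_{n+2}}{2-x_{n+2}}\to\frac16<\frac15 .
\]
Put $m=n+2$.

In every case, a suitable choice of signs makes the sequence $\gamma_j(w)=(x_m,y_m)(E\pm r\sigma w)$ admissible. Since $Z$ is countable, Lemma \ref{lem_unfold} gives $\limsup\epsilon_j/\sigma_j>0$. This contradicts the choice of $\sigma$.
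\end{proof}

\subsection{All points and all scales}

\begin{thm}\label{thm_hom}
For all $h\ne0$, $E\in\Sigma_h$ and $0<r\le2R$, one has
\[
|\cA_h\cap[E-r,E+r]|\ge c_0r/6 .
\]
Consequently, $|\Sigma_h\setminus\cA_h|=0$.
\end{thm}

\begin{proof}
The left side is continuous in $E$, so we may assume $E\in Z$. Put $E_0=E$. If $E_i\in Z_n$ with $n\ge1$, let $E_{i+1}$ be a point of $Z_{<n}$ nearest to $E_i$. This chain ends at $2$, and $\rho(2)\ge r$. So there is a first index $l$ with $|E_l-E|+\rho(E_l)\ge r$. By minimality, $|E_l-E|<r$.

Set $r_i=\rho(E_i)$ for $i<l$, and $r_l=r-|E_l-E|\le\rho(E_l)$. The intervals $[E_i-r_i,E_i+r_i]$, $i\le l$, lie in $[E-r,E+r]$. Their union is connected, and it contains $E$ and one of the points $E\pm r$. It therefore has length at least $r$. By Vitali's covering lemma, some disjoint subfamily has $\sum r_i\ge r/6$. Applying Proposition \ref{prop_key} to each of its members proves the inequality.

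The inequality shows that $\Sigma_h\setminus\cA_h$ has no Lebesgue density point, so this set is null.
\end{proof}

Since $\cA_h\subset\Sigma_h\subset[-R,R]$, this proves assertion (i) of the Main Theorem. Theorem A follows from Theorem \ref{thm_hom}, Proposition \ref{prop_dos} and Fubini's theorem. We shall also need that the two parities are intermingled.

\begin{prop}\label{prop_mingle}
If an open interval $I$ meets $\Sigma_h$, then $|I\cap\cA_h^0|>0$ and $|I\cap\cA_h^1|>0$.
\end{prop}

\begin{proof}
By Theorem \ref{thm_hom}, $I\cap Z$ is infinite. So it contains three points whose levels have the same parity. For large $m$ of that parity, they are poles of $D_m$ by \eqref{eq_div}. A function of the form \eqref{eq_herglotz} vanishes between consecutive poles, so $D_m$ has two zeros in $I$. These are poles of $D_{m+1}$, which therefore has a zero in $I$.

Thus $I$ contains points $E\in Z_k$ with $k$ of either parity. By \eqref{eq_tangent}, the sequence $\gamma_j(w)=(x_{k+3},y_{k+3})(E\pm w/j)$ is admissible for a suitable sign. Lemma \ref{lem_unfold} gives the result.
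\end{proof}

\section{Application to the density of states measures}\label{sec_dos}

\begin{lem}\label{lem_compare}
Let $f$ and $g$ be any two of the functions $f_k^{p,q}$ with $k\ge n$ and $p,q\in[-1,1]$. If $s\ge1$ and $\psi\in C^s(\R)$, then
\[
\langle\divi(f/g),\psi\rangle=\int_{-R}^R\psi'\,(\one_{f<0}-\one_{g<0})\,dx .
\]
When $N_n>s$, this is bounded in modulus by $C(s,h)N_n^{1-s}\sup_{[-R,R]}|\psi^{(s)}|$.
\end{lem}

\begin{proof}
The function $\one_{f<0}$ jumps by $-1$ at each zero of $f$ and by $+1$ at each pole. It agrees with $\one_{g<0}$ outside $[-R,R]$. Integration by parts gives the identity.

The difference $f-g$ is a linear combination of functions $t_k$ with $k\ge n$. By \eqref{eq_infty}, $f/g=1+O(z^{-N_n})$. Expanding $\log(f/g)$ at infinity shows that $\divi(f/g)$ annihilates polynomials of degree less than $N_n$. We may therefore subtract from $\psi'$ any polynomial of degree at most $N_n-2$. By Jackson's theorem, one such polynomial is within $CN_n^{1-s}\sup|\psi^{(s)}|$ of $\psi'$ on $[-R,R]$.
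\end{proof}

\subsection{The exact order of convergence}

\begin{proof}[Proof of assertion (ii)]
Subtracting \eqref{eq_series} from \eqref{eq_finite} gives the identity
\[
\omega_{h,n}-\omega_h=2^{-n}\sum_{j\ge0}2^{-j-1}\divi(f_n/D_{n+j}).
\]
The upper bound follows from Lemma \ref{lem_compare}, since $N_n\asymp2^{n/2}$. The same lemma gives
\[
\langle\omega_{h,n}-\omega_h,\psi\rangle=2^{-n}\int\psi'\,\Xi_n\,dx,\qquad\Xi_n=\sum_{j\ge0}2^{-j-1}(\one_{f_n<0}-\one_{D_{n+j}<0}).
\]

For the lower bound, consider $\gamma_j(w)=(x_3,y_3)(2+w/j)$. This sequence is admissible by \eqref{eq_tangent}, where $c_E=8/h^2$ for $E=2$. Apply Lemma \ref{lem_unfold}, fix $d$ small compared to $|J|$, and then fix a large $j$. For every large odd $m$, Lemma \ref{lem_trap}(ii) provides at most $C2^{m/2}$ disjoint open intervals $I$, of total length at least $c$, on which
\[
\tfrac12<x_m<\tfrac32,\qquad|y_m|,|u_m|<\tfrac1{10}.
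\]
By Lemma \ref{lem_local} these intervals avoid $Z_{<m}$, so $t_{m+1}$ has constant sign on each of them. On these intervals,
\[
\frac{f_m}{t_{m+1}}=x_m-2-2y_m<0,\quad\frac{f_{m+1}}{t_{m+1}}=x_m-2-4u_m<0,\quad\frac{D_{m+1}}{t_{m+1}}=x_m-4u_m>0 .
\]
Let $n\in\{m,m+1\}$. On each $I$, the sign of $f_n$ is constant, so all nonzero terms of $\Xi_n$ have the same sign. The term involving $D_{m+1}$ gives $|\Xi_n|\ge1/4$ there.

Fix a nonzero $\phi\in C_c^\infty(0,1)$ with $\phi\ge0$ and $|\phi^{(s-1)}|\le1$. On each $I$, let
\[
\psi'(x)=\pm|I|^{s-1}\phi\Big(\frac{x-\inf I}{|I|}\Big),
\]
with the sign of $\Xi_n$, and let $\psi'=0$ elsewhere. Then $|\psi^{(s)}|\le1$. H\"older's inequality gives
\[
\int\psi'\,\Xi_n\,dx\ge c\sum_I|I|^s\ge c\,2^{-n(s-1)/2}.\qedhere
\]
\end{proof}

\subsection{The complete expansion}

\begin{proof}[Proof of assertion (iii)]
For smooth $\psi$, put
\[
B_\psi(w)=\sum_{n\ge0}\langle\divi(D_n/D_{n-2}),\psi\rangle\,w^n .
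\]
Lemma \ref{lem_compare}, with $s$ arbitrarily large, shows that $B_\psi$ is entire and that $\psi\mapsto B_\psi(w)$ is a distribution for each $w$. By \eqref{eq_cubic},
\[
\sum_{n\ge0}\langle\zeta_n,\psi\rangle w^n=\frac{B_\psi(w)}{(1-\lambda_1w)(1-\lambda_2w)(1-\lambda_3w)} .
\]
Subtracting the three polar parts leaves an entire function. Hence, for every $\epsilon>0$,
\[
\langle\zeta_k,\psi\rangle=\sum_{i=1}^3\frac{\lambda_i^{k+2}B_\psi(1/\lambda_i)}{3\lambda_i^2-2\lambda_i-2}+O(\epsilon^k).
\]
Multiplying by $2^{-k}/12$ and summing over $k\ge n$ gives the expansion, with
\begin{equation}\label{eq_nu}
\langle\nu_i,\psi\rangle=\frac{\lambda_i^2\,B_\psi(1/\lambda_i)}{6(2-\lambda_i)(3\lambda_i^2-2\lambda_i-2)} .
\end{equation}
None of the $\nu_i$ vanishes, because $B_\psi(w)=1+w$ for $\psi=1$. Finally, $\nu_1=\lim(2/\delta)^n(\omega_h-\tilde\omega_{h,n})$ is a positive distribution, hence a measure.
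\end{proof}

\section{Application to the infinite Schreier graphs}\label{sec_graphs}

We use the following results of D'Angeli, Donno, Matter and Nagnibeda \cite[\S\S2--4]{DDMN}.
\begin{enumerate}
\item[$\bullet$] If $\xi_n$ is the prefix of length $n$ of $\xi$, then $(\Gamma_n,\xi_n)$ converges locally to $(\Gamma_\xi,\xi)$. Each edge of $\Gamma_n$ lies on exactly one cycle. Infinite words differing in finitely many letters lie in the same orbit.
\item[$\bullet$] The graph $\Gamma_\xi$ has one end if and only if $\xi$ has infinitely many letters $1$ in odd positions and infinitely many in even positions.
\item[$\bullet$] The only four-ended graph is that of $o=0^\infty$. It consists of two double rays crossing at $o$, with a finite graph attached at each of their other vertices.
\end{enumerate}
Let $\mu_\xi$ be the spectral measure of $H_\xi$ at $\be_\xi$, and put $g_\xi(z)=\int(z-E)^{-1}d\mu_\xi(E)$.

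In $H_n^{\alpha,\beta}$, the phases occur only on the two edges leaving $0^n$. The phase $\alpha$ is on the $a$-edge for even $n$ and on the $b$-edge for odd $n$. The $a$-cycle through $0^n$ consists of all words $0{*}0{*}\cdots$, and the $b$-cycle of all words ${*}0{*}0\cdots$, where each $*$ is an arbitrary letter.

A closed walk shorter than both cycles crosses each of the two edges equally often in both directions. Hence each moment of $H_n^{\alpha,\beta}$ at $\xi_n$ eventually equals that of $\mu_\xi$, uniformly in $\alpha,\beta$. By \eqref{eq_det}, the eigenvalues of $H_n^{1,i}$ lie in $Z$. It follows that every $\mu_\xi$ is supported in $\Sigma_h$.

Theorem B is the combination of the next three propositions.

\subsection{Graphs with more than one end}

\begin{prop}\label{prop_ac}
Let $\xi$ have the form $0{*}0{*}\cdots$ or ${*}0{*}0\cdots$, and put $\iota=0$ or $\iota=1$ respectively. For almost every $E\in\cA_h^\iota$, one has $\re g_\xi(E+i0)=0$ and the density of $\mu_\xi$ is positive. Consequently, every graph with more than one end has absolutely continuous spectrum $\Sigma_h$.
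\end{prop}

\begin{proof}
Let $n\equiv\iota\pmod2$. Then $\xi_n$ lies on the cycle carrying $\alpha$. Deleting $\xi_n$ breaks this cycle, after which $\alpha$ can be removed by a diagonal unitary conjugation. So the corresponding principal minor of $z-H_n^{\alpha,i}$ is a real polynomial independent of $\alpha$. By \eqref{eq_det} and Cramer's rule,
\[
\big\langle(z-H_n^{\alpha,i})^{-1}\be_{\xi_n},\be_{\xi_n}\big\rangle=\frac{T_n(z)}{X_n-2t_{n+1}\re\alpha},
\]
where $T_n$ is a nonzero real rational function.

Let $g_n$ be the average of this expression over $|\alpha|=1$. Then $-g_n$ is Herglotz, $g_n\to g_\xi$ on the upper half-plane, and $g_n^2=T_n^2/(X_n^2-4t_{n+1}^2)$. Thus $\arg(-g_n)=\pi/2$ almost everywhere on the real set $\{|x_n|<2\}$. Each point of $\cA_h^\iota$ lies in this set for all large $n\equiv\iota$.

The harmonic functions $\arg(-g_n)$ are uniformly bounded and converge on the upper half-plane. Their boundary values therefore converge weak-$*$ in $L^\infty(\R)$. By dominated convergence, $\arg(-g_\xi)=\pi/2$ almost everywhere on $\cA_h^\iota$. The boundary values of a Herglotz function are finite and nonzero almost everywhere, so the density of $\mu_\xi$ is positive there.

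Every graph with more than one end contains a vertex of one of the two given forms. The last assertion now follows from Proposition \ref{prop_mingle}.
\end{proof}

For the four-ended graph we use \cite[Theorem 1.1(a)]{PR}: \emph{if a Herglotz function has purely imaginary boundary values almost everywhere on a Borel set $S$, then the singular part of its representing measure is carried by the points at which $S$ has Lebesgue density zero.}

\begin{prop}
The measure $\mu_o$ is equivalent to Lebesgue measure on $\Sigma_h$, and $H_o$ has no singular continuous spectrum.
\end{prop}

\begin{proof}
The word $o$ has both forms in Proposition \ref{prop_ac}. By Theorem \ref{thm_hom}, the Herglotz functions $-g_o$ and $1/g_o=X_\infty$ are therefore purely imaginary almost everywhere on $\Sigma_h$. By Proposition \ref{prop_dos}, their measures are supported in $\Sigma_h$. This set has positive lower density at each of its points, so both measures are absolutely continuous. With Proposition \ref{prop_ac}, this proves the first assertion.

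Let $H'$ be the compression of $H_o$ to the complement of $o$. The four neighbors of $o$ lie in different components of that complement. By the Schur formula, the measure of $1/g_o$ is a combination, with positive coefficients, of their four spectral measures for $H'$. So $H'$ is absolutely continuous on the closed invariant subspace $\cK'$ that they generate.

The space $\cK=\C\be_o\oplus\cK'$ is invariant under $H_o$. On the orthogonal complement in $\cK$ of the cyclic subspace of $\be_o$, we have $H_o=H'$. Hence $H_o$ is absolutely continuous on $\cK$.

Let $\Pi$ be the projection onto the singular continuous subspace, and put $\phi(w)=\Pi\be_w$. Since $\Pi$ commutes with $H=H_o$,
\begin{equation}\label{eq_phi}
H\phi(w)=\phi(aw)+\phi(a^{-1}w)+h\big(\phi(bw)+\phi(b^{-1}w)\big).
\end{equation}
We have shown that $\phi$ vanishes at $o$ and its neighbors. Suppose it vanishes at a ray vertex $v\ne o$ and at the preceding one. Its values on the finite graph attached at $v$ then span a finite-dimensional invariant subspace of the range of $\Pi$. This range contains no eigenvector, so those values are zero. Now \eqref{eq_phi} at $v$ shows that $\phi$ vanishes at the next ray vertex. By induction, $\Pi=0$.
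\end{proof}

\subsection{Graphs with one end}

For $h=1$ and generic $\xi$, the next statement follows from the pure point result of \cite{BGJRT}. The argument below covers every weight and every one-ended graph.

\begin{prop}
If $\Gamma_\xi$ has one end, then $H_\xi$ has no absolutely continuous spectrum.
\end{prop}

\begin{proof}
Since $\xi$ is an arbitrary vertex and $|\Sigma_h\setminus\cA_h|=0$, it suffices to prove that $\mu_\xi(\cA_h)=0$. By inner regularity, we need only consider a compact set $A\subset\cA_h^\iota$ on which \eqref{eq_B} holds with a common constant $c$ and from a common index on.

Put $\eta_n=t_n/D_n$ and $L_n=2\max_A|\eta_n|$. By \eqref{eq_D}, $\eta_n=y_n/(x_n-2)$ and $\eta_{n+1}=1/(x_n-4u_n)$. Thus \eqref{eq_B} gives
\begin{equation}\label{eq_L}
L_n\le C^{n+1}\ \text{ for all }n,\qquad L_n\le\exp\big(-c(3/2)^{n/2}\big)\ \text{ for large }n\equiv\iota\!\!\pmod 2.
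\end{equation}

Let $\Pi=\one_A(H_\xi)$. Set $\phi(w)=\Pi\be_w$ on the orbit of $\xi$, set $\phi(w)=0$ for other words, and put $\phi_n(w)=\phi(0^nw)$. Equation \eqref{eq_phi} holds with $H$ the restriction of $H_\xi$ to the range of $\Pi$. Its spectrum lies in $A$, which avoids $Z$. We may therefore carry out the elimination of Lemma \ref{lem_schur} with $H$ in place of $z$. The eliminated rows read
\[
\phi_n(1w)=\eta_n(H)\big(\phi_{n+1}(w)+\phi_{n+1}(a^{-1}w)\big).
\]

Cut $\xi$ into consecutive blocks $1$, $00$ and $01$. When a block starts after $n$ letters, write $\xi=\xi_nw$ and put $\Phi_n=\max(\|\phi_n(w)\|,\|\phi_n(a^{-1}w)\|)\le1$. We have
\[
a^{-1}(1w)=1w,\qquad a^{-1}(00w)=01w,\qquad a^{-1}(01w)=00\,a^{-1}(w).
\]
Hence $\Phi_n\le L_n\Phi_{n+1}$ if the block is $1$, and $\Phi_n\le\max(1,L_{n+1})\Phi_{n+2}$ otherwise. So whenever a block $1$ starts after $n$ letters,
\[
\mu_\xi(A)^{1/2}\le\Phi_0\le L_n\prod_{k<n}\max(1,L_k).
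\]
Since $\Gamma_\xi$ has one end, there are infinitely many blocks $1$. Their positions alternate in parity, because the other blocks have length two. We may thus let $n\to\infty$ with $n\equiv\iota$, and \eqref{eq_L} gives $\mu_\xi(A)=0$.
\end{proof}

\end{document}
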